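# Bounds on Flavour Violating Parameters in Supersymmetry that Survive Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the constraint from $B\to X_s\gamma$ on the down squark mass matrix of the unconstrained MSSM when all its entries are switched on. Two quadratic combinations of entries are known to stay bounded. Their bounds are an order of magnitude weaker than that on a single mass insertion, and they fail at large $\tan\beta$, at large $\mu$, or for non-hierarchical matrices. We prove, in the leading logarithmic approximation, that the dominant gluino amplitude is a monotone function of $\delta_{LR,23}$ and $\delta_{RL,23}$, with a slope that never falls below its single insertion value. This holds for every positive mass matrix, and the constant is optimal. Two exact combinations therefore obey the single insertion bound for all $\tan\beta$ and $\mu$. Charginos and charged Higgs bosons only shift these combinations. Neutralinos and subleading gluino terms cost a factor $1/(1-\epsilon)$, for which we give an explicit estimate. We also show that mixing cannot enlarge the volume of parameter space allowed for the gluino amplitude.

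## I. Introduction

The squark mass matrices of the unconstrained minimal supersymmetric standard model (MSSM) contain many sources of flavour violation. For the second and third generations, $B\to X_s\gamma$ is one of their sharpest probes. Its branching ratio is measured to be $(3.49\pm0.19)\times10^{-4}$, and the standard model (SM) predicts $(3.54\pm0.14)\times10^{-4}$ [1].

The classic bounds treat one mass insertion at a time [2,3]. For squarks and gluinos of 500 GeV they give $|\delta_{LR,23}|\lesssim1.6\times10^{-2}$. Besmer, Greub and Hurth [4] showed that interference between several insertions destroys this bound. In a Monte Carlo analysis they found that the combination

$$LC_2=\delta_{LR,23}+f\,(\delta_{LL,23}\,\delta_{LR,33}+\delta_{LR,22}\,\delta_{RR,23}) \tag{1}$$

and its mirror image $LC_1$ remain bounded, though about ten times more weakly. Even these bounds need dominant, nearly degenerate diagonal entries, and they deteriorate at large $\tan\beta$ or $\mu$.

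Later work added $\tan\beta$-enhanced corrections [5–7] and two-loop gluino matching [8]. Several insertions were varied together in numerical studies with further observables [6,9]. On the analytic side, the mass insertion expansion was extended to non-degenerate squarks [10] and then to all orders [11]. The latter series is guaranteed to converge when the eigenvalues of the dimensionless insertion matrix have modulus below one. To our knowledge, none of these works limits how far interference can reduce the sensitivity to $\delta_{LR,23}$ and $\delta_{RL,23}$.

We show here that, for the dominant gluino amplitude, it cannot reduce this sensitivity at all. The other parameters move the allowed window in these two insertions, but they never widen it. The loss of an order of magnitude in [4], and the failure at large $\tan\beta$ and $\mu$, can thus be avoided by a better choice of combination. The proof needs no expansion. It rests on the sign of a spectral density and on a special case of the convexity theorems of Lieb and Ando [12].

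We work in the leading logarithmic (LL) framework of [4]. A complete treatment of higher orders is not attempted. The appendix shows how the main $\tan\beta$-enhanced two-loop effect enters our bound, and when it can spoil it.

Section II collects the Wilson coefficients, and section III expresses the gluino amplitude through the squark mass matrix. Section IV derives the bounds. Section V treats the volume of the allowed region, and section VI is a summary. The loop functions and the subleading terms are dealt with in the appendix.

## II. Framework for calculating $B\to X_s\gamma$

### A. Wilson coefficients

We use
$${\cal H}_{\rm eff}=-\frac{4G_F}{\sqrt2}\,\lambda_t\sum_i(C_i{\cal O}_i+C_i'{\cal O}_i'),\qquad \lambda_t=V_{tb}V_{ts}^*=|\lambda_t|e^{i\theta},$$
with all dipole operators absorbed into ${\cal O}^{(\prime)}_{7,8}$. The gluino mass $m_{\tilde g}$ is chosen positive. All other parameters may be complex.

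Let $M$ be the $6\times6$ squared-mass matrix of the down squarks in the super-CKM basis. A sum over squark mass eigenstates is an entry of a matrix function $\Phi_i(M)$, where the $\Phi_i$ are the loop functions of appendix A1. At a fixed matching scale $\mu_0$, the gluino coefficients of [3,4] read

$$\begin{aligned}
C_7^{\tilde g}&=\tfrac49\,e^{-i\theta}N\left[m_{\tilde g}\,\Phi_4(M)_{s_Lb_R}-m_b\,\Phi_2(M)_{s_Lb_L}\right],\\
C_8^{\tilde g}&=e^{-i\theta}N\left[m_{\tilde g}\,(\tfrac16\Phi_4+\tfrac32\Phi_3)(M)_{s_Lb_R}-m_b\,(\tfrac16\Phi_2+\tfrac32\Phi_1)(M)_{s_Lb_L}\right].
\end{aligned}\tag{2}$$

Here $N=\sqrt2\,\pi\alpha_s/(G_F|\lambda_t|m_b)$, with $\alpha_s$ and $m_b$ taken at $\mu_0$. The primed coefficients follow from $L\leftrightarrow R$. The terms proportional to $m_{\tilde g}$ come from the dimension-five operators and are the dominant ones. We omit the mixing of gluino-induced four-quark operators into the dipoles, which was found to be small in [3,4].

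At LL, new contributions reach the low scale $\mu_b$ in the combination

$$aC_7(\mu_0)+bC_8(\mu_0),\qquad a=\xi^8,\quad b=\tfrac83(\xi^7-\xi^8), \tag{3}$$

where $\xi=[\alpha_s(\mu_0)/\alpha_s(m_t)]^{2/21}[\alpha_s(m_t)/\alpha_s(\mu_b)]^{2/23}<1$. Our proofs use only $a>0$ and $b\ge0$. We abbreviate

$$p=\tfrac49a+\tfrac16b,\qquad q=\tfrac32b. \tag{4}$$

### B. Branching ratio

Let $\hat C_7$ and $\hat C_7'$ be the total effective coefficients at $\mu_b$. We combine them into the vector

$${\cal C}=-\left(e^{i\theta}\hat C_7,\;(e^{i\theta}\hat C_7')^*\right)\in\mathbb C^2 . \tag{5}$$

The LL formula of [4] is ${\rm BR}={\rm BR}_{SL}\,(6\alpha/\pi g)\,|\lambda_t/V_{cb}|^2\,\|{\cal C}\|^2$. We take ${\rm BR}_{SL}=10.49\%$, the phase-space factor $g=0.542$ and $|\lambda_t/V_{cb}|^2=0.95$, so that

$${\rm BR}(B\to X_s\gamma)=2.56\times10^{-3}\,\|{\cal C}\|^2 . \tag{6}$$

## III. The squark mass matrix and the gluino amplitude

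We write

$$M=\begin{pmatrix}M_L&X\\X^\dagger&M_R\end{pmatrix},\qquad z=(X_{23},X_{32})=\tilde m^2\,(\delta_{LR,23},\,\delta_{RL,23}^*), \tag{7}$$

where $\tilde m$ is a reference mass. The blocks include the $F$ and $D$ terms. In particular $X_{33}$ contains $-\mu m_b\tan\beta$.

Regarded as a function of $z$, the amplitude splits into three parts,

$${\cal C}(z)=A(z)+B+E(z). \tag{8}$$

- $A$ is the dimension-five gluino term.
- $B$ collects the $W$, charged Higgs and chargino terms. These contain no down squark and so do not depend on $z$. Their size is arbitrary.
- $E$ collects the neutralino and dimension-six gluino terms.

Let $R=(M+\tau)^{-1}$. By (2), (3) and appendix A1, we have $A=({\cal A}_{23},{\cal A}_{32})$, where ${\cal A}$ is the $3\times3$ matrix

$${\cal A}=-\int_0^\infty d\tau\,\rho(\tau)\,R_{LR},\qquad \rho(\tau)=Nm_{\tilde g}\,\frac{\tau\,(p\,m_{\tilde g}^2+q\,\tau)}{(m_{\tilde g}^2+\tau)^3}>0 . \tag{9}$$

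The density is positive because the photon and gluon dipoles in (2) have the same sign. From now on $\int\rho$ stands for $\int_0^\infty d\tau\,\rho(\tau)$. We define

$$\kappa(s,s')=\int\frac{\rho}{(s+\tau)(s'+\tau)},\qquad \kappa_{ij}=\kappa\big((M_L)_{ii},(M_R)_{jj}\big). \tag{10}$$

The single insertion approximation is ${\cal A}_{ij}\simeq\kappa_{ij}X_{ij}$. Its slopes $\kappa_{ij}$ depend only on the *diagonal* entries of $M$. We put $\kappa_1=\kappa_{23}$, $\kappa_2=\kappa_{32}$ and $\bar\kappa=\min(\kappa_1,\kappa_2)$.

## IV. Analysis of the bounds

### A. General comments

All parameters other than $z$ are fixed at arbitrary values. We require the down squark masses to be at least some $m_0>0$. This confines $z$ to
$${\cal D}=\{z:\ M(z)\ge m_0^2\},$$
which is compact and convex, and which we assume to be non-empty. Let $\epsilon$ be a number such that

$$\|E(z)-E(z')\|\le\epsilon\,\bar\kappa\,\|z-z'\|\qquad\text{on }{\cal D}. \tag{11}$$

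An explicit value is derived in appendix A2. If only the $W$, charged Higgs, chargino and dimension-five gluino terms are kept, then $\epsilon=0$.

The data enter as a condition $\|{\cal C}-c\|\le r$. The rate alone gives such a condition with $c=0$. Further radiative observables [13] may be used to choose $c$ near the SM point, with a smaller $r$.

The first part of the analysis bounds the slope of $A$ from below. The second part turns this into bounds on combinations of insertions.

### B. First part: the slope of the amplitude

For a Hermitian matrix $H$ and a positive definite matrix $Z$, define $Q(Z)={\rm Tr}(Z^{-1}HZ^{-1}H)$.

**Lemma.** *Let $H=\begin{pmatrix}0&h\\h^\dagger&0\end{pmatrix}$. Then $Q(Z)\ge Q(Z_0)$ in each of the following cases:*

*(i) $Z_0$ is the block diagonal part of $Z$.*

*(ii) $Z_0$ is the diagonal part of $Z$, and $h$ has at most one non-zero entry in each row and each column.*

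*Proof.* We first verify that $Q$ is convex, which is the special case of [12] that we need. For Hermitian $Y$, put $\tilde Y=Z^{-1/2}YZ^{-1/2}$ and $\tilde H=Z^{-1/2}HZ^{-1/2}$. Then

$$Q(Z+tY)={\rm Tr}\,\tilde H^2-2t\,{\rm Tr}(\tilde Y\tilde H^2)+t^2\left[2\,{\rm Tr}(\tilde Y^2\tilde H^2)+{\rm Tr}\,(\tilde Y\tilde H)^2\right]+O(t^3).$$

The Cauchy–Schwarz inequality gives $|{\rm Tr}\,(\tilde Y\tilde H)^2|\le{\rm Tr}(\tilde Y^2\tilde H^2)$, so the bracket is non-negative.

A convex function lies above its tangent at $Z_0$:

$$Q(Z)\ge Q(Z_0)-2\,{\rm Tr}\left[(Z-Z_0)\,Z_0^{-1}HZ_0^{-1}HZ_0^{-1}\right].$$

In case (i), $HZ_0^{-1}H$ is block diagonal, while the diagonal blocks of $Z-Z_0$ vanish. In case (ii), each row of $H$ has at most one non-zero entry. Hence $HZ_0^{-1}H$ is diagonal, while the diagonal of $Z-Z_0$ vanishes. In both cases the last trace is zero. ∎

**Theorem 1.** *If $M(z)$ and $M(z')$ are positive definite, then*

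$${\rm Re}\,\langle z-z',\,A(z)-A(z')\rangle\ \ge\ \kappa_1|z_1-z_1'|^2+\kappa_2|z_2-z_2'|^2 . \tag{12}$$

*Neither constant can be increased.*

*Proof.* Under a variation $X\to X+h$, eq. (9) gives $d{\cal A}=\int\rho\,(RHR)_{LR}$. Therefore

$${\rm Re}\sum_{ij}h_{ij}^*\,d{\cal A}_{ij}=\tfrac12\int\rho\;{\rm Tr}(RHRH). \tag{13}$$

Take $h_{23}=z_1-z_1'$ and $h_{32}=z_2-z_2'$, with all other entries zero. Case (ii) of the lemma, applied to $Z=M+\tau$, bounds (13) from below by $\kappa_1|h_{23}|^2+\kappa_2|h_{32}|^2$.

On the segment from $z'$ to $z$, the matrix $M$ stays positive definite and its diagonal is constant. Integration along this segment gives (12).

If all other off-diagonal entries vanish, then $A_i=\kappa_iz_i+O(\|z\|^3)$. This proves optimality. ∎

No bound on the other insertions has been used. They may be complex, may involve the first generation, and may be too large for the insertion series to converge.

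By (8), (11) and (12), the complete amplitude satisfies on ${\cal D}$

$${\rm Re}\,\langle z-z',\,{\cal C}(z)-{\cal C}(z')\rangle\ \ge\ (1-\epsilon)\sum_{i=1,2}\kappa_i|z_i-z_i'|^2 . \tag{14}$$

### C. Second part: the bounded combinations

**Theorem 2.** *Let $\epsilon<1$ and $c\in\mathbb C^2$. There is a point $z_*\in{\cal D}$, determined by $c$ and the parameters other than $z$, such that the two combinations*

$$(\Lambda_1,\Lambda_2)=(\delta_{LR,23},\,\delta_{RL,23}^*)-z_*/\tilde m^2$$

*satisfy, for every $z\in{\cal D}$,*

$$\sqrt{|\Lambda_1|^2+|\Lambda_2|^2}\ \le\ \frac{\|{\cal C}(z)-c\|}{(1-\epsilon)\,\bar\kappa\,\tilde m^2}. \tag{15}$$

*If the equation ${\cal C}(z)=c$ has a solution in ${\cal D}$, that solution is unique and equals $z_*$.*

*Proof.* We use the standard construction for variational inequalities [14]. Let $\Pi$ be the nearest-point projection onto ${\cal D}$. Let $\ell$ be a Lipschitz constant of ${\cal C}$ on ${\cal D}$, and put $k=(1-\epsilon)\bar\kappa$. For $\lambda>0$ define

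$$T(z)=\Pi\left[z-\lambda\,({\cal C}(z)-c)\right].$$

Since $\Pi$ does not increase distances, (14) implies
$$\|T(z)-T(z')\|^2\le(1-2\lambda k+\lambda^2\ell^2)\,\|z-z'\|^2 .$$
For small $\lambda$, the map $T$ is thus a contraction. Let $z_*$ be its fixed point.

By the characterization of the projection, $T(z_*)=z_*$ is equivalent to ${\rm Re}\,\langle z-z_*,{\cal C}(z_*)-c\rangle\ge0$ for all $z\in{\cal D}$. Adding (14) with $z'=z_*$ gives

$${\rm Re}\,\langle z-z_*,\,{\cal C}(z)-c\rangle\ \ge\ k\,\|z-z_*\|^2 .$$

The Cauchy–Schwarz inequality now yields (15). The last statement follows by setting ${\cal C}(z)=c$ in (15). ∎

For $\epsilon=0$, the data condition turns the right-hand side of (15) into $r/(\bar\kappa\tilde m^2)$. This is exactly the radius found in the single insertion approximation, and by Theorem 1 it is asymptotically attained as $r\to0$. In that case $\tan\beta$, $\mu$, the up squark sector and all other insertions enter only through the centre $z_*$.

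The iteration of $T$ computes $z_*$. When $X$ is small compared with $m_0^2$, as is natural for TeV squarks, a closed form is more convenient. Put $R_{L,R}=(M_{L,R}+\tau)^{-1}$ and define a positive operator $K$ on $3\times3$ matrices, together with normalized combinations:

$$Kh=\int\rho\;R_L\,h\,R_R,\qquad {\cal L}_{ij}=\frac{(KX)_{ij}}{\tilde m^2K_{ij,ij}} . \tag{16}$$

The expression $KX$ is the familiar first order in $X$ with exact $LL$ and $RR$ mixing (compare [7,10]). What we add is control of its normalization and its error.

**Theorem 3.** *Let $\eta=\|X\|^3\int\rho\,(m_0^2+\tau)^{-4}$, where $\|X\|$ is the operator norm. Then, without any condition on $\epsilon$,*

$$\left|{\cal L}_{23}+\frac{B_1+E_1-c_1}{\tilde m^2K_{23,23}}\right|\ \le\ \frac{|{\cal C}_1-c_1|+\eta}{\kappa_1\tilde m^2}. \tag{17}$$

*The same inequality holds for ${\cal L}_{32}$ and the second components.*

*Proof.* Block inversion of $M+\tau$ gives
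$$R_{LR}=-R_LXR_{RR},\qquad R_{RR}=R_R+R_RX^\dagger R_{LL}XR_R .$$
Hence

$${\cal A}=KX+\int\rho\;R_LXR_RX^\dagger R_{LL}XR_R .$$

Each of the four resolvents has norm at most $1/(m_0^2+\tau)$, so the last term has norm at most $\eta$.

Jensen's inequality gives $(R_L)_{ii}\ge1/((M_L)_{ii}+\tau)$, and likewise for $R_R$. Therefore $K_{ij,ij}\ge\kappa_{ij}$. Inserting both facts into (8) proves (17). ∎

To compare with (1), let the first generation decouple in $M_L$ and $M_R$, and let their diagonal entries equal $\tilde m^2$. Inverting the $2\times2$ blocks gives

$${\cal L}_{23}=\delta_{LR,23}-\frac{I_1}{I_2}\,(\delta_{LL,23}\delta_{LR,33}+\delta_{LR,22}\delta_{RR,23})+\frac{I_0}{I_2}\,\delta_{LL,23}\,\delta_{LR,32}\,\delta_{RR,23}, \tag{18}$$

$$I_n=\int\frac{\rho\;t^n}{(t^2-|\delta_{LL,23}|^2)(t^2-|\delta_{RR,23}|^2)},\qquad t=1+\frac{\tau}{\tilde m^2}.$$

Here $\delta_{LR,ij}=X_{ij}/\tilde m^2$. The combination ${\cal L}_{32}^*$ follows from $L\leftrightarrow R$. For $m_{\tilde g}=\tilde m$ and small $\delta_{LL,23}$, $\delta_{RR,23}$, the coefficients are

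$$\frac{I_1}{I_2}=\frac{3p+2q}{5(p+q)},\qquad\frac{I_0}{I_2}=\frac{2p+q}{5(p+q)} .$$

For $q=0$ we recover $f=-0.60$, in agreement with the closed formula of [4]. (The numerical values listed there are its moduli.)

Equations (17) and (18) show what $LC_2$ leaves out:

- the $F$ term in $\delta_{LR,33}$;
- the chromomagnetic part of $f$;
- the triple insertion and the higher orders in $LL$ and $RR$ mixing;
- the shift by $B+E$;
- the terms of third and higher order in $X$.

### D. Numerical values

Let $m_{\tilde g}=\tilde m=\mu_0=m$, and let the four diagonal entries that enter $\kappa_{1,2}$ equal $m^2$. Then $\bar\kappa\,m^2=N(p+q)/(12m)$. With $|\lambda_t|=0.041$, $\alpha_s(m_t)=0.108$ and $\alpha_s(\mu_b)=0.215$, the formulae above give:

| $m$ | $\alpha_s(m)$ | $m_b(m)$ | $p$ | $q$ | $\bar\kappa m^2$ | $I_1/I_2$ | $I_0/I_2$ |
|---|---|---|---|---|---|---|---|
| 0.5 TeV | 0.095 | 2.55 GeV | 0.268 | 0.168 | 25.2 | 0.52 | 0.32 |
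| 2 TeV | 0.083 | 2.35 GeV | 0.245 | 0.180 | 5.8 | 0.52 | 0.32 |

**Comparison with [4].** The limit ${\rm BR}\le4.5\times10^{-4}$ used there gives $r=0.42$ with $c=0$. At 500 GeV, eq. (15) then reads

$$\|\Lambda\|\le0.017/(1-\epsilon). \tag{19}$$

For the same masses and data, the bounds on $LC_{1,2}$ are about ten times weaker. Raising the diagonal entries by 20%, as in that scan, lowers $\bar\kappa$ by at most a factor $1.2^2$.

**A 2 TeV spectrum.** For a bottom Yukawa coupling $y_b\le1$ and $m_0\ge0.5$ TeV, appendix A2 gives

$$\epsilon\le0.048\,(m/m_0)^3+6\times10^{-4}\,(m/m_0)^4 . \tag{20}$$

With $m_0=1.5$ TeV we find $\epsilon<0.12$ and $\|\Lambda\|\le0.20\,r$, for arbitrary mixing. The remainder in (17) is also small. For $\|X\|\le0.06\,m^2$, which is the size of the $F$ term at $\mu=2$ TeV and $\tan\beta=50$, we have $\eta/(\bar\kappa m^2)<7\times10^{-4}$.

The estimate (20) stays below one up to $m/m_0\simeq2.7$. For larger splittings, which occur in parts of the scan of [4], it does not control the neutralino terms. Theorems 1 and 3 remain valid there.

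**Present data.** For small real shifts of the coefficients at 160 GeV, ref. [1] gives
$$10^4\,{\rm BR}=3.54\pm0.14-8.51\,\Delta C_7-2.16\,\Delta C_8 .$$
Both coefficients have the same sign, so our proofs apply to this linear form. After LL evolution from 2 TeV it corresponds to $a=6.96$ and $b=2.28$ in (3). This gives $\bar\kappa m^2=94$, and $\epsilon<0.02$ for $m_0=1.5$ TeV.

The combined $2\sigma$ error of $10^4\,{\rm BR}$ is $0.47$. Within this linearized formula, and for real parameters, (14) therefore confines $\delta_{LR,23}$ to an interval of half-length

$$5.1\times10^{-3}, \tag{21}$$

whatever the other insertions are.

## V. Implications for the volume of the allowed region

One might hope that many insertions make cancellations more frequent, and so ease the supersymmetric flavour problem. The next result limits this possibility.

**Theorem 4.** *(a) For $\epsilon<1$ and any measurable $\Omega\subset\mathbb C^2$,*

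$${\rm vol}\{z\in{\cal D}:\ {\cal C}(z)\in\Omega\}\ \le\ \frac{{\rm vol}\,\Omega}{(1-\epsilon)^4\,\kappa_1^2\,\kappa_2^2}. \tag{22}$$

*(b) Let $S$ be any set of entries of $X$, and fix all other entries of $M$. On the domain $M>0$, the map $X_S\mapsto{\cal A}_S$ is injective. The preimage of any measurable $\Omega\subset\mathbb C^S$ has volume at most ${\rm vol}\,\Omega\big/\prod_{(ij)\in S}\kappa_{ij}^2$.*

*Proof.* If a real matrix $J$ has a positive definite symmetric part $J_s$, then $\det J\ge\det J_s$ [15].

(a) By (14), the map ${\cal C}$ is injective, and its real Jacobian obeys $J_s\ge(1-\epsilon)\,{\rm diag}(\kappa_1,\kappa_1,\kappa_2,\kappa_2)$. A change of variables gives (22).

(b) By (13) and case (i) of the lemma, ${\rm Re}\,\langle h,d{\cal A}\rangle\ge\langle h,Kh\rangle$. The domain is convex, so the map is injective. Moreover $\det J\ge(\det K_S)^2$, where $K_S$ is the principal submatrix of $K$ on $S$.

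From $(K_S)^{-1}\le(K^{-1})_S$ and Hadamard's inequality [15],

$$\frac1{\det K_S}\le\prod_{(ij)\in S}(K^{-1})_{ij,ij}.$$

Let $u^{(k)},l_k$ and $v^{(n)},r_n$ be the normalized eigenvectors and the eigenvalues of $M_L$ and $M_R$. Then $K$ has the eigenvectors $u^{(k)}v^{(n)\dagger}$, with eigenvalues $\kappa(l_k,r_n)$. Thus

$$(K^{-1})_{ij,ij}=\sum_{k,n}\frac{|u^{(k)}_i|^2\,|v^{(n)}_j|^2}{\kappa(l_k,r_n)} .$$

The Cauchy–Schwarz inequality applied to (10) gives $\kappa\,\partial_s^2\kappa\ge2(\partial_s\kappa)^2$. Hence $1/\kappa$ is concave in each argument separately. Applying Jensen's inequality once in each argument gives $(K^{-1})_{ij,ij}\le1/\kappa_{ij}$. Therefore $\det J\ge\prod_S\kappa_{ij}^2$, and a change of variables completes the proof. ∎

Apart from the factor $(1-\epsilon)^{-4}$, both bounds equal the volumes found in the single insertion approximation. Suppose a scan draws $z$ uniformly from a fixed region, with the diagonal entries held fixed. The accepted fraction is then at most (22) divided by the volume of that region, however the other parameters are distributed.

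Part (b) with $S=\{23,32,13,31\}$ covers the gluino amplitudes for $b\to s\gamma$ and $b\to d\gamma$ together. Their different CKM factors only rescale $\Omega$.

## VI. Summary

We have shown that squark mixing never makes the dominant gluino amplitude for $B\to X_s\gamma$ less sensitive to $\delta_{LR,23}$ and $\delta_{RL,23}$ than the single insertion approximation predicts. The inequality holds for all positive mass matrices, and its constants are optimal.

As a result, the combinations $LC_{1,2}$ of [4] can be replaced by exact combinations $\Lambda_{1,2}$ that obey the single insertion bound, up to the factor $1/(1-\epsilon)$. At LL this recovers the order of magnitude lost in [4], and it extends the bound to large $\tan\beta$, large $\mu$ and arbitrary mixing. The volume of the allowed region obeys a corresponding bound.

The individual insertions are still not bounded at this level, since the centre of the window can move. Corrections beyond LL enter Theorem 2 through their contribution to $\epsilon$, which we have estimated only for the effect described in appendix A3.

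## Appendix

### A1. Loop functions

For an internal fermion of mass $m_f$ and a squark of squared mass $s$, put $\Phi_i=F_i(m_f^2/s)/s$, with the functions $F_i$ of [4]. Let $\Delta=um_f^2+(1-u)s$. Then

$$(\Phi_1,\Phi_2,\Phi_3,\Phi_4)=\int_0^1\frac{du}{\Delta}\left(\tfrac12u^2(1-u),\ \tfrac12u(1-u)^2,\ u^2,\ u(1-u)\right). \tag{A1}$$

These identities are verified by taking $\Delta$ as the integration variable. In (2), $m_f=m_{\tilde g}$, and the substitution $\tau=um_{\tilde g}^2/(1-u)$ gives (9). In terms of $w(u)=p\,u(1-u)+q\,u^2$,

$$\kappa(s,s')=Nm_{\tilde g}\int_0^1du\,\frac{w(u)\,(1-u)}{\Delta(s)\,\Delta(s')} . \tag{A2}$$

### A2. Neutralino and dimension-six gluino terms

Consider a variation $dz$ within ${\cal D}$, with associated matrix $H$. Its operator norm obeys $\|H\|\le\|dz\|$, and its Frobenius norm is $\|H\|_F=\sqrt2\,\|dz\|$. With $\Delta_0=\Delta(m_0^2)$ we have
$$d(\Delta^{-1})=-(1-u)\,\Delta^{-1}H\Delta^{-1},\qquad\|\Delta^{-1}\|\le1/\Delta_0 .$$

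**Gluinos.** The two components of this part of $E$ are the $(s_L,b_L)$ and $(b_R,s_R)$ entries of the Hermitian matrix $\frac12Nm_b\int du\,w\,(1-u)\,\Delta^{-1}$. Their joint variation is at most $1/\sqrt2$ times the Frobenius norm of the variation of this matrix. The Lipschitz constant is therefore at most

$$\tfrac12Nm_b\int_0^1du\,\frac{w\,(1-u)^2}{\Delta_0^2}\ \le\ \frac{m_b}{2m_{\tilde g}}\,\kappa(m_0^2,m_0^2)\ \le\ \frac{m_b}{2m_{\tilde g}}\left(\frac{m_1}{m_0}\right)^4\bar\kappa .$$

Here $m_1^2$ is the largest of the four diagonal entries in $\kappa_{1,2}$, and we have used (A2).

**Neutralinos.** Their contribution to ${\cal C}_1$ is [4], up to a phase,

$$\frac{N\,(a/3-b)}{2g_s^2}\sum_{l=1}^4\left[m_l\,\langle d_{2l}|\Phi_4(M)|c_{3l}\rangle+m_b\,\langle d_{2l}|\Phi_2(M)|d_{3l}\rangle\right],$$

where $m_f=m_l$ is the neutralino mass. For ${\cal C}_2$, exchange $c\leftrightarrow d$ and take the complex conjugate.

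The six-component coupling vectors $d_{il}$ and $c_{il}$ do not depend on $z$. Unitarity of the neutralino mixing matrix gives

$$U_i^2\equiv\sum_l\|d_{il}\|^2=y_i^2+\tfrac1{18}g_1^2+\tfrac12g_2^2,\qquad W_i^2\equiv\sum_l\|c_{il}\|^2=y_i^2+\tfrac29g_1^2\ \le\ U_i^2 .$$

The weighted arithmetic–geometric mean inequality implies
$$\Delta_0^2\ge\frac{16}{3\sqrt3}\,u^{1/2}(1-u)^{3/2}\,m_l\,m_0^3 .$$
Also $\Delta_0\ge(1-u)m_0^2$. For any neutralino mass, (A1) then gives

$$m_l\,\|d\Phi_4\|\le\frac{3\sqrt3\,\pi}{128\,m_0^3}\,\|dz\|,\qquad\|d\Phi_2\|\le\frac{\|dz\|}{12\,m_0^4}.$$

The Cauchy–Schwarz inequality in $l$ bounds the coupling factor for the two components together by $\gamma=U_3\sqrt{U_2^2+W_2^2}$. Thus (11) holds with

$$\epsilon=\frac{m_b}{2m_{\tilde g}}\left(\frac{m_1}{m_0}\right)^4+\frac{N\,|a/3-b|\,\gamma}{2g_s^2\,\bar\kappa\,m_0^3}\left(\frac{3\sqrt3\,\pi}{128}+\frac{m_b}{12m_0}\right). \tag{A3}$$

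This expression does not involve $\mu$ or the neutralino masses. For $y_b\le1$, $y_s\le0.05$, $g_1^2\le0.14$ and $g_2^2\le0.42$, we have $\gamma\le0.56$. At 2 TeV, $|a/3-b|=0.049$, and (20) follows.

### A3. The leading $\tan\beta$-enhanced correction

Beyond LL, the tree-level down quark mass matrix becomes $m_d-\Sigma$, where, up to sign,

$$\Sigma=\frac{2\alpha_s}{3\pi}\,m_{\tilde g}\int_0^\infty d\tau\,\frac{\tau}{m_{\tilde g}^2+\tau}\,R_{LR} .$$

This has two main effects on $b\to s\gamma$ [5,6]. The first is a flavour changing $F$ term. It is already included if $X$ denotes the full left–right block in the physical quark basis, so that $z$ differs from its soft part.

The second effect is a change of the higgsino vertices. The chirality flipping chargino term is linear in the tree-level mass matrix. It therefore consists of the entries $23$ and $32$ of ${\cal T}\,(m_d-\Sigma)$, where the $3\times3$ matrix ${\cal T}$ depends only on the chargino and up squark sectors. The Frobenius norm estimate of appendix A2 shows that this term adds at most

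$$\frac{2\alpha_s}{3\pi}\,\frac{m_{\tilde g}\,\|{\cal T}\|}{\bar\kappa}\int_0^\infty\frac{\tau\,d\tau}{(m_{\tilde g}^2+\tau)(m_0^2+\tau)^2}$$

to $\epsilon$. With light charginos and large $\tan\beta$ this can exceed one, in line with the focusing effect of [5]. In that regime Theorem 2 makes no statement about the two-loop amplitude.
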